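\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{tikz}

\title{A Short Proof of the Optimal Threshold for 2-Universality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\maketitle

\begin{abstract}
Let $\mathcal{H}^{\ell}(n,2)$ be the family of $n$-vertex graphs with maximum degree at most two and no cycle shorter than $\ell$. Ferber, Kronenberg and Luh proved that for fixed $\ell\geq 3$ and $p \geq C(\ell) \left(\log n/n^{\ell-1}\right)^{1/\ell}$, the random graph $G(n,p)$ typically contains all members of $\mathcal{H}^{\ell}(n,2)$ at once. We give a short proof of this theorem from first principles. The main step is an explicit sparse graph on $m$ vertices that contains every $m$-vertex disjoint union of long cycles. It reduces universality to the appearance of polynomially many fixed graphs. The proof needs no expansion properties and no connecting lemmas, and it does not assume the Johansson--Kahn--Vu theorem.
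\end{abstract}

\section{Introduction}

The \emph{binomial random graph} $G(n,p)$ is obtained from the complete graph $K_n$ on $[n]$ by keeping each edge independently with probability $p$. A basic question, going back to Erd\H{o}s and R\'enyi, is how large $p$ must be for $G(n,p)$ to contain a given graph \emph{with high probability} (whp), that is, with probability $1-o(1)$ as $n\to\infty$. The question is hardest for spanning graphs. A well-known example is the \emph{$C_\ell$-factor}, which consists of $n/\ell$ disjoint cycles of length $\ell$. Johansson, Kahn and Vu \cite{JKV} showed that its threshold has order $(\log n/n^{\ell-1})^{1/\ell}$.

One can ask for more. Call a graph \emph{$\mathcal F$-universal} if it contains a copy of each member of the family $\mathcal F$, and call an $n$-vertex graph \emph{$2$-universal} if it is universal for the $n$-vertex graphs of maximum degree at most two. Kim and Lee \cite{KL} proved that $G(n,p)$ is whp $2$-universal for $p\geq C(\log n/n)^{1/2}$. Ferber, Kronenberg and Luh \cite{FKL} brought this down to the threshold for a triangle factor.

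\begin{theorem}[\cite{FKL}]\label{thm:two}
If $C$ is a sufficiently large constant and $p\geq C\left(\frac{\log n}{n^2}\right)^{1/3}$, then $G(n,p)$ is whp $2$-universal.
\end{theorem}

This is the case $\ell=3$ of their main result, of which we give a new proof. Write $\mathcal H^\ell(n,2)$ for the family of $n$-vertex graphs with maximum degree at most two and no cycle of length less than $\ell$.

\begin{theorem}[\cite{FKL}]\label{thm:main}
For each integer $\ell\geq 3$ there is a constant $C=C(\ell)$ such that if $p\geq C\left(\frac{\log n}{n^{\ell-1}}\right)^{1/\ell}$, then $G(n,p)$ is whp $\mathcal H^\ell(n,2)$-universal.
\end{theorem}

The $C_\ell$-factor shows that only the constant can be improved. The difficulty is that $\mathcal H^\ell(n,2)$ has $\exp(\Theta(\sqrt n))$ members up to isomorphism, which is too many for a union bound. The proof in \cite{FKL} embeds the short cycles using \cite{JKV}. It then finds the long cycles by means of expansion and Montgomery's connecting lemmas \cite{Mon}, with separate arguments according to whether they cover many vertices or few.

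We dispose of the long cycles before any randomness appears. We construct one sparse graph $L_m$ on $m$ vertices that contains every $m$-vertex disjoint union of long cycles. It consists of cycles of two consecutive lengths, arranged in a ladder and joined by switches that allow neighboring cycles to merge. Substituting $L_m$ for the long cycles leaves only polynomially many graphs to embed. Each of them is embedded by one application of the spread lemma, in which a cycle of length $\ell$ counts as a single element. A coupling of Riordan \cite{Rio} justifies this way of counting. We include short proofs of both tools, so no outside result is assumed.

Several ideas are borrowed. The union bound over the numbers of short cycles, the use of two consecutive lengths, and the splicing of short cycles into long ones all occur in \cite{FKL}. Our switch is a variant of the zigzag absorber in \cite{Mon} and of the gadget that Hyde, Morrison, M\"uyesser and Pavez-Sign\'e \cite{HMMP} use to build sorting networks in expanders. Like them, we embed one fixed structure that can be rerouted in many ways. Combining spread with Riordan's coupling is a known route to factors (see e.g.\ \cite{PSSS}). The new ingredient is the graph $L_m$ and the reduction that it provides.

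There has been much recent work on related families. Cohen Antonir, Lichev and Zhukovskii \cite{CLZ} used linking systems to prove universality for cycle factors of growing girth when $p=n^{-1+o(1)}$. Ortega \cite{Ort}, completing a container argument of Campos, Morris, Morris and Riordan \cite{CMMR}, showed that $p\geq n^{-1/\lambda+\eps}$ gives universality for the spanning bounded-degree graphs whose subgraphs $J$ satisfy $e(J)\leq\lambda(v(J)-1)$. He also reports a result of Han and Zhan in which $n^\eps$ is replaced by $O(\log n)$. With $\lambda=\ell/(\ell-1)$, these far more general statements give Theorem \ref{thm:main} up to a factor of $n^{\eps}$ and of $(\log n)^{1-1/\ell}$, respectively. We use none of them.

\subsection{Notation}

Throughout, $\ell\geq 3$ is fixed, $n$ is sufficiently large, logarithms are natural, and
\[
k:=3\ell(\ell+2),\qquad K:=(2k+1)(4k+1).
\]
A cycle is \emph{long} if its length is at least $K$. We write $v(J)$ and $e(J)$ for the numbers of vertices and edges of a graph $J$, and $\mathcal C$ for the set of all $\ell$-cycles in $K_n$.

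\subsection{Organization of the Paper}

Section \ref{section:tools} states the two probabilistic tools and constructs $L_m$. Theorem \ref{thm:main} is deduced in Section \ref{section:mainproof}. The two tools are proved in Appendices \ref{section:spread} and \ref{section:coupling}.

\section{Tools and auxiliary results}\label{section:tools}

\subsection{Probabilistic Tools}

The spread lemma originates in the work of Alweiss, Lovett, Wu and Zhang \cite{ALWZ} and of Frankston, Kahn, Narayanan and Park \cite{FKNP}. We need it with an error bound of the kind found by Rao \cite{Rao} (see also \cite{Bell}), and with unequal probabilities as in \cite{PV}.

\begin{lemma}[Spread Lemma]\label{lemma:spread}
Let $X$ be a finite set with positive weights $(q_x)_{x\in X}$, and let $\mathcal A$ be a family of subsets of $X$, each of size at most $h$. Suppose that some random member $A$ of $\mathcal A$ satisfies
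\begin{equation}\label{eq:spread}
\Pr[S\subseteq A]\leq\prod_{x\in S}q_x\qquad\text{for all }S\subseteq X.
\end{equation}
Let $t$ be a positive integer, and let $W\subseteq X$ contain each $x$ independently with probability at least $144tq_x$. Then $W$ contains a member of $\mathcal A$ with probability at least $1-h(3/4)^t$.
\end{lemma}

The second tool says that, at the cost of a constant factor, the $\ell$-cycles of $G(n,p)$ may be treated as independent. It is a special case of a result of Riordan \cite[Section 5]{Rio}.

\begin{lemma}[Coupling Lemma]\label{lemma:coupling}
There is a constant $c>0$, depending only on $\ell$, such that the following holds for $p=n^{-1+1/\ell+o(1)}$. Let $\mathcal R\subseteq\mathcal C$ contain each $\ell$-cycle independently with probability $cp^\ell$. Then $\mathcal R$ and $G\sim G(n,p)$ can be coupled so that whp every member of $\mathcal R$ is a subgraph of $G$.
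\end{lemma}

\subsection{Sparse graphs}

We will verify \eqref{eq:spread} with the following standard estimate (compare \cite[Section 7]{FKNP}).

\begin{lemma}\label{lemma:forest}
Let $T$ be a graph on $[n]$ with maximum degree at most $3$, and let $\sigma$ be a uniformly random permutation of $[n]$. Every forest $F\subseteq K_n$ with $f$ edges satisfies $\Pr[F\subseteq\sigma(T)]\leq(23/n)^f$.
\end{lemma}

\begin{proof}
Discard the isolated vertices, so that $F$ has $v\leq 2f$ vertices and $v-f$ components. Placing one root per component and then following the edges, we see that $F$ has at most $n^{v-f}3^f$ embeddings in $T$. The restriction of $\sigma^{-1}$ to $V(F)$ is uniform among $n(n-1)\cdots(n-v+1)\geq (n!)^{v/n}\geq(n/e)^v$ injections. The probability is therefore at most $e^v(3/n)^f\leq(3e^2/n)^f$, and $3e^2<23$.
\end{proof}

This bound is useful for graphs that are close to forests everywhere.

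\begin{definition}
A graph is \emph{sparse} if its maximum degree is at most $3$ and each of its subgraphs $J$ contains a forest with at least $\frac{\ell}{\ell+1}e(J)$ edges.
\end{definition}

Paths are sparse, as are cycles of length greater than $\ell$ and disjoint unions of sparse graphs.

\subsection{Universality for long cycles}

The next lemma is the heart of the proof.

\begin{lemma}\label{lemma:ladder}
For every $m\geq K$ there is a sparse graph $L_m$ on $m$ vertices that contains every $m$-vertex disjoint union of long cycles.
\end{lemma}

\begin{proof}
{\bf Step 1.} A weighted ladder. For an integer $s\geq0$, write $s=(2k+1)\alpha+\beta$ with $0\leq\beta\leq2k$, and put $a(s)=\alpha-\beta$ and $b(s)=\alpha+\beta$. Then $a(0)=b(0)=0$ and
\begin{equation}\label{eq:weight}
k\,a(s)+(k+1)\,b(s)=s.
\end{equation}
If $s'\geq s+K$, then $a(s')\geq(\alpha+4k+1)-2k>b(s)$, and so
\begin{equation}\label{eq:order}
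a(s)\leq b(s)<a(s')\leq b(s').
\end{equation}
Let $\Lambda$ consist of two disjoint paths $u_1\dots u_{a(m)}$ and $w_1\dots w_{b(m)}$ and the rungs $u_iw_i$ for $1\leq i\leq a(m)$. Give each $u_i$ weight $k$ and each $w_i$ weight $k+1$. The total weight is $m$, and $\Lambda$ has the following property.
\begin{itemize}
\item[$(*)$] If $m=m_1+\dots+m_r$ with integers $m_j\geq K$, then $V(\Lambda)$ can be partitioned into connected sets of weights $m_1,\dots,m_r$.
\end{itemize}
Indeed, for each two consecutive terms $s<s'$ of the sequence $0,\,m_1,\,m_1+m_2,\dots,m$, take the set
\[
\{u_i: a(s)<i\leq a(s')\}\cup\{w_i: b(s)<i\leq b(s')\}.
\]
Its weight is $s'-s$ by \eqref{eq:weight}. By \eqref{eq:order}, these sets partition $V(\Lambda)$, and each consists of two subpaths joined by the rung with index $a(s')$.

\medskip
{\bf Step 2.} The graph $L_m$. For each vertex of $\Lambda$ take a cycle, called its \emph{bead}, whose length is the weight of that vertex. The beads are disjoint and have $m$ vertices in all. Mark $3\ell$ edges on each bead so that the $3\ell$ paths between them, called \emph{arcs}, have at least $\ell+1$ edges each. This is possible by the choice of $k$. Split the marked edges of each bead into three groups of $\ell$ consecutive ones. Since $\Lambda$ has maximum degree at most $3$, we can give each edge of $\Lambda$ a group of its own on each of its two beads.

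Now do the following for every edge of $\Lambda$. Let $x_1y_1,\dots,x_\ell y_\ell$ be its group on one of the two beads, labeled so that an arc $P_i$ joins $y_i$ to $x_{i+1}$ for $i<\ell$. Let $x_{\ell+1}x_{\ell+2}$ be any edge of its group on the other bead. Add the new edges
\[
x_1x_2\qquad\text{and}\qquad y_ix_{i+2}\quad(1\leq i\leq\ell),
\]
as in Figure \ref{fig:switch}. These $\ell+1$ marked edges and $\ell+1$ new edges form a single cycle, which we call a \emph{switch}: it is made of the paths $x_1y_1x_3y_3\dots$ and $x_2y_2x_4y_4\dots$, joined at their ends by $x_1x_2$ and $x_{\ell+1}x_{\ell+2}$. Let $L_m$ be the union of all beads and switches.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[vertex/.style={circle,fill=black,inner sep=1.6pt}]
\node[vertex,label=below:$x_1$] (x1) at (0,0) {};
\node[vertex,label=below:$y_1$] (y1) at (1,0) {};
\node[vertex,label=below:$x_2$] (x2) at (3,0) {};
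\node[vertex,label=above:$y_2$] (y2) at (4,0) {};
\node[vertex,label=below:$x_3$] (x3) at (6,0) {};
\node[vertex,label=above:$y_3$] (y3) at (7,0) {};
\node[vertex,label=below:$x_4$] (x4) at (5,-1.5) {};
\node[vertex,label=below:$x_5$] (x5) at (6,-1.5) {};
\draw (x1)--(y1) (x2)--(y2) (x3)--(y3) (x4)--(x5);
\draw[line width=2pt] (-1,0)--(x1) (y3)--(8,0) (3.5,-1.5)--(x4) (x5)--(7.5,-1.5);
\draw[line width=2pt] (y1)--node[below]{$P_1$}(x2);
\draw[line width=2pt] (y2)--node[below]{$P_2$}(x3);
\draw[dashed] (x1) to[bend left=45] (x2);
\draw[dashed] (y1) to[bend left=45] (x3);
\draw[dashed] (y2)--(x4) (y3)--(x5);
\end{tikzpicture}
\caption{A switch between two beads, for $\ell=3$. Arcs are thick, marked edges are thin, and new edges are dashed.}
\label{fig:switch}
\end{figure}

\medskip
{\bf Step 3.} $L_m$ is sparse. The switches are vertex-disjoint, so the new edges form a matching and the maximum degree is at most $3$. The interior vertices of an arc have degree $2$, so a cycle that uses one edge of an arc uses all of them. The edges outside the arcs form a disjoint union of switches and single edges. Hence every cycle of $L_m$ contains an arc or is a switch.

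Given $J\subseteq L_m$, delete one edge from each arc and each switch that lies entirely in $J$. What remains is a forest. The arcs and switches are edge-disjoint and have at least $\ell+1$ edges each, so at most $e(J)/(\ell+1)$ edges were deleted.

\medskip
{\bf Step 4.} Merging beads. To \emph{flip} a switch is to replace its marked edges by its new edges. In the notation of Step 2, suppose that we have two disjoint cycles, one containing the path
\[
x_1\,y_1P_1x_2\;y_2P_2x_3\;\cdots\;y_{\ell-1}P_{\ell-1}x_\ell\;y_\ell
\]
and the other containing the edge $x_{\ell+1}x_{\ell+2}$. The flip replaces this path and this edge by the path
\[
x_1\,x_2P_1y_1\;x_3P_2y_2\;\cdots\;x_\ell P_{\ell-1}y_{\ell-1}\;x_{\ell+1},
\]
which runs through each $P_i$ backwards, and the edge $y_\ell x_{\ell+2}$. It therefore merges the two cycles into one cycle on the same vertices.

Given lengths $m_1,\dots,m_r\geq K$ with sum $m$, take the partition from $(*)$ and a spanning tree of each part. Start with the union of the beads and flip the switches of the tree edges one at a time. A flip removes no arc edge and no marked edge of another switch. Also, each tree edge joins two different components of the forest of previously used edges. So, by induction, each flip merges two cycles, and the beads of each component are spanned by one cycle. At the end we have disjoint cycles of lengths $m_1,\dots,m_r$.
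\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{section:mainproof}

\begin{proof}
By monotonicity we may take $p=C(\log n/n^{\ell-1})^{1/\ell}$, where $C=C(\ell)$ is chosen below. In Phase 1 we replace $\mathcal H^\ell(n,2)$ by a small family of templates, and in Phase 2 we embed them all.

\medskip
{\bf Phase 1.} Reducing to templates. Let $H\in\mathcal H^\ell(n,2)$. If $H$ has path components (isolated vertices included), join them into a single path. If its long cycles cover $m>0$ vertices, replace them by $L_m$. Call the resulting $n$-vertex graph the \emph{template} of $H$. By Lemma \ref{lemma:ladder}, it contains $H$, and it is the disjoint union of some $\ell$-cycles and a sparse graph.

Up to isomorphism, a template is determined by $m$ and by the numbers of cycles of lengths $\ell,\dots,K-1$ in $H$. So there are at most $n^K$ templates, and it suffices to show that whp $G(n,p)$ contains all of them.

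\medskip
{\bf Phase 2.} Embedding the templates. Let $t=\lceil4(K+2)\log n\rceil$, and let $X=E(K_n)\cup\mathcal C$ with weights
\[
q_x=\begin{cases}(23/n)^{\ell/(\ell+1)}&\text{if $x$ is an edge,}\\ (23/n)^{\ell-1}&\text{if $x$ is an $\ell$-cycle.}\end{cases}
\]
Take $G_1\sim G(n,p/2)$ together with the set $\mathcal R$ given by Lemma \ref{lemma:coupling}, and take $G_2\sim G(n,p/2)$ independent of both. The set $W=E(G_2)\cup\mathcal R$ contains the elements of $X$ independently. It contains an edge with probability $p/2\geq n^{-(\ell-1)/\ell}$, and an $\ell$-cycle with probability $c(C/2)^\ell\log n/n^{\ell-1}$. In both cases this is at least $144tq_x$. For edges the reason is that $\frac{\ell-1}{\ell}<\frac{\ell}{\ell+1}$, and for cycles it holds once $C$ is large in terms of $\ell$.

Fix a template $T$ on $[n]$. For a permutation $\sigma$ of $[n]$, let $A_\sigma\subseteq X$ consist of the $\ell$-cycles of $\sigma(T)$ and the edges of its sparse part. Then $|A_\sigma|\leq2n$. We check \eqref{eq:spread} for uniformly random $\sigma$. Let $S\subseteq X$ consist of $i$ cycles and $j$ edges. We may assume that $S$ lies in some $A_\sigma$, so its members together form a disjoint union of $i$ cycles of length $\ell$ and a sparse graph with $j$ edges. This union contains a forest $F$ with at least $(\ell-1)i+\frac{\ell}{\ell+1}j$ edges, and Lemma \ref{lemma:forest} gives
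\[
\Pr[S\subseteq A_\sigma]\leq\Pr[F\subseteq\sigma(T)]\leq\left(\frac{23}{n}\right)^{(\ell-1)i+\frac{\ell}{\ell+1}j}=\prod_{x\in S}q_x.
\]

By Lemma \ref{lemma:spread} and the inequality $(3/4)^4<1/e$, the probability that $W$ contains no $A_\sigma$ is at most $2n(3/4)^t\leq2n^{-K-1}$. By the union bound, whp $W$ contains such a set for every template. Whp we also have that all members of $\mathcal R$ lie in $G_1$. When both events hold, $G_1\cup G_2$ contains every template. The edges of $G_1\cup G_2$ appear independently with probability at most $p$, so the theorem follows.
\end{proof}

\appendix

\section{Proof of the Spread Lemma}\label{section:spread}

We use the minimal fragments of Park and Pham \cite{PP} and, like Rao \cite{Rao}, track the average number of missing elements.

\begin{proof}[Proof of Lemma \ref{lemma:spread}]
Call $B\subseteq X$ a \emph{completion} of $U\subseteq X$ if $U\cup B$ contains a member of $\mathcal A$. Let $d(U,A)$ be the least size of a completion of $U$ contained in $A$, and put $\Phi(U)=\E_A\,d(U,A)$. Then $\Phi(\emptyset)\leq h$. Moreover, $\Phi(U)=0$ if $U$ contains a member of $\mathcal A$, and $\Phi(U)\geq1$ otherwise.

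Let $V\subseteq X$ be independent of $A$ and contain each $x$ independently with probability $144q_x$. It suffices to show that for every fixed $U$,
\begin{equation}\label{eq:contract}
\E\,\Phi(U\cup V)\leq\tfrac34\Phi(U).
\end{equation}
Indeed, $W$ can be coupled to contain the union of $t$ independent copies of $V$. By \eqref{eq:contract} and Markov's inequality, this union contains no member of $\mathcal A$ with probability at most $h(3/4)^t$.

To prove \eqref{eq:contract}, we may assume that $U$ contains no member of $\mathcal A$. Let $Y=Y(V,A)$ be a minimal subset of $A$ such that $V\cup Y$ contains a completion of $U$ of size $d(U,A)$. Then $d(U\cup V,A)\leq|Y|$.

For each $j\geq 1$ and each $Z\subseteq X$ that contains a completion of $U$ of size $j$, fix one such completion $B_j(Z)\subseteq Z$. Suppose that $d(U,A)=j$, and let $Z=V\cup Y$. The set $B_j(Z)\setminus V$ lies in $Y$ and has the property defining $Y$, so it equals $Y$. Thus $Y\subseteq B_j(Z)$ and $V=Z\setminus Y$, and in particular $|Y|\leq j$. Summing over the possible values of $Z$ and the possible values $S$ of $Y$, we get
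\[
\Pr\big[d(U,A)=j,\ |Y|>j/2\big]\leq\sum_Z\ \sum_{\substack{S\subseteq B_j(Z)\\|S|>j/2}}\Pr[V=Z\setminus S]\,\Pr[S\subseteq A].
\]
We have $\Pr[V=Z\setminus S]\prod_{x\in S}(144q_x)\leq\Pr[V=Z]$. Together with \eqref{eq:spread}, this bounds each term by $12^{-j}\Pr[V=Z]$. There are at most $2^j$ terms for each $Z$, so the whole sum is at most $6^{-j}$. Hence
\[
\E\,\Phi(U\cup V)\leq\E|Y|\leq\tfrac12\Phi(U)+\sum_{j\geq1}j\,6^{-j}=\tfrac12\Phi(U)+\tfrac{6}{25}\leq\tfrac34\Phi(U),
\]
where the last step uses $\Phi(U)\geq1$.
\end{proof}

\section{Proof of the Coupling Lemma}\label{section:coupling}

Following Riordan \cite{Rio}, we thin the $\ell$-cycles of $G$ at random and reveal the survivors one at a time. A direct comparison of two graphs takes the place of his correlation estimates.

\begin{proof}[Proof of Lemma \ref{lemma:coupling}]
Put $r=\ell^2+1$, $M=(r\ell)^\ell$, $c=2^{-M-2}$ and $\pi=cp^\ell$. Call a graph $\Gamma$ on $[n]$ \emph{good} if, for every $F\in\mathcal C$, the graph $\Gamma\cup F$ has at most $M$ more $\ell$-cycles than $\Gamma$.

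\medskip
{\bf Step 1.} $G$ is whp good. If it is not, then for some $F\in\mathcal C$, more than $M$ of the $\ell$-cycles of $G\cup F$ use an edge of $F$. Any $r\ell$ vertices span at most $M$ cycles of length $\ell$. So we can greedily pick $Z_1,\dots,Z_r$ among these cycles so that each $Z_i$ has $v_i\geq1$ vertices outside $F\cup Z_1\cup\dots\cup Z_{i-1}$. Since $Z_i$ shares an edge with $F$, we have $v_i\leq\ell-2$. At least $v_i+1$ edges of $Z_i$ touch its new vertices. These edges lie in $G$ and are distinct for different $i$.

For given $v_1,\dots,v_r$ there are $O(n^{\ell+v_1+\dots+v_r})$ possible sequences $F,Z_1,\dots,Z_r$. Also $n^vp^{v+1}\leq n^{-1/\ell+o(1)}$ for $1\leq v\leq\ell-2$. By the union bound,
\[
\Pr[G\text{ is not good}]\leq n^{\ell-r/\ell+o(1)}=o(1).
\]

{\bf Step 2.} Revealing the cycles. \emph{Select} each $\ell$-cycle of $G$ independently with probability $1/2$. List $\mathcal C$ as $F_1,F_2,\dots$, and reveal in this order only whether each $F_j$ is selected. A \emph{history} $\eta$ before step $j$ is an event of positive probability that specifies the first $j-1$ answers.

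Fix such an $\eta$ and let $g(\Gamma)=\Pr[\eta\mid G=\Gamma]$. If $\Gamma$ misses a cycle that $\eta$ declares selected, then $g(\Gamma)=0$. Otherwise $g(\Gamma)=2^{-N}$, where $N$ is the number of $i<j$ with $F_i\subseteq\Gamma$. It follows that $g(\Gamma\cup F_j)\geq2^{-M}g(\Gamma)$ for every good $\Gamma$. Conditioned on containing $F_j$, the graph $G$ has the law of $G\cup F_j$. Therefore
\[
\Pr[\eta,\ F_j\text{ is selected}]=\tfrac12p^\ell\,\E\,g(G\cup F_j)\geq2\pi\Pr[\eta,\ G\text{ is good}].
\]
Call $\eta$ \emph{safe} if $\Pr[G\text{ is good}\mid\eta]\geq1/2$. We have shown that a safe history satisfies $\pi_\eta:=\Pr[F_j\text{ is selected}\mid\eta]\geq\pi$.

\medskip
{\bf Step 3.} Building $\mathcal R$. At step $j$ we use a fresh coin, as follows. If the current history $\eta$ is safe, we put $F_j$ into $\mathcal R$ only when it is selected, and then with probability $\pi/\pi_\eta$. If $\eta$ is unsafe, we put $F_j$ into $\mathcal R$ with probability $\pi$, whether or not it is selected. Given all earlier answers and coins, $F_j$ enters $\mathcal R$ with probability exactly $\pi$. So $\mathcal R$ has the required law.

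All members of $\mathcal R$ lie in $G$ unless an unsafe history occurs. The unsafe histories whose proper initial segments are all safe are pairwise disjoint events, and each of them satisfies $\Pr[\eta]\leq2\Pr[\eta,\ G\text{ is not good}]$. Summing over them, an unsafe history occurs with probability at most $2\Pr[G\text{ is not good}]=o(1)$.
\end{proof}

\end{document}
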